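\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{indentfirst}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{spthm}{Theorem}
\newtheorem*{mainthm}{Theorem 1}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}

\title{Generic Ordinarity and the Injectivity of Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $\pi : X \to C$ be a semi-stable family of curves over a smooth proper curve $C$, defined over a field $k$. In characteristic zero the Hodge bundle of such a family is semi-positive.

\begin{spthm}[Fujita \cite{Fu}]
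For $k=\mathbb{C}$, no quotient bundle of $\pi_*\omega_{X/C}$ has negative degree.
\end{spthm}

Dually, $E=R^1\pi_*\cO_X$ has no positive Harder--Narasimhan slope. This can fail in characteristic $p>0$: Moret-Bailly \cite{MB} found a supersingular family of genus $2$ over $\mathbb{P}^1$ with $E=\cO(1)\oplus\cO(-p)$. Jang showed that one ordinary fiber rules out such behavior. Write $F_C$ for the absolute Frobenius of $C$, and $\pi^{p^n}:X^{p^n}\to C$ for the pullback of $\pi$ along $F_C^n$.

\begin{mainthm}[Jang \cite{J}]
Let $\pi:X\to C$ be a generically ordinary semi-stable fibration.
\begin{itemize}
\item[(a)] The numbers $\dim H^0(R^1\pi^{p^n}_*\cO_{X^{p^n}})$ and $\dim H^1(\cO_{X^{p^n}})$ do not depend on $n\geq 0$.
\item[(b)] No Harder--Narasimhan slope of $R^1\pi_*\cO_X$ is positive.
\end{itemize}
\end{mainthm}

The purpose of this paper is to give a simpler proof of both parts.

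Jang works with the sheaf $B^1\omega_{X/C}$ of exact forms in the logarithmic de Rham complex. From the Cartier isomorphism, the flatness of this sheaf and the semi-continuity theorem he obtains an embedding $F_C^*E\hookrightarrow E$, and hence one inequality in (a). The projection formula gives the opposite inequality, an induction handles all $n$, and (b) comes from Riemann--Roch as $n\to\infty$. Later R\"ossler \cite[Theorem 1.2]{R} proved that the Hodge bundle of an ordinary abelian variety over $k(C)$ is nef, using the Verschiebung and Langer's theorem on strong Harder--Narasimhan filtrations. Cheng \cite[Theorem 1.10(1)]{Ch} reproves this with the $p$-mapping of the Lie algebra; see \cite{B} for related slope arguments. Applied to the relative Jacobian, these results give (b), but they do not include (a).

Our proof is in section 2, and its idea is the following. The absolute Frobenius of $X$ acts on $E$, and we regard this action merely as an additive map. It is injective, as one sees by dividing a section by a power of a uniformizer and restricting it to the ordinary fiber. The same holds for $X^{p^n}$, which has the same closed fibers. Now $X$ and $X^{p^n}$ map to each other, and \emph{both} composites are powers of the absolute Frobenius. So each of the sheaves $R^1\pi_*\cO_X$ and $R^1\pi^{p^n}_*\cO_{X^{p^n}}$ injects into the other. This gives the two inequalities of (a) at once and for every $n$, and the case $n=1$ gives (b).

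The argument uses no differential forms, Jacobians, Riemann--Roch theorem, induction or limit. It also avoids the theorems on semi-continuity and on cohomology and base change; flat base change is enough. Of semi-stability it uses only that the fibers are connected and reduced.

In section 3 the same two morphisms replace the crystalline and $l$-adic cohomology in Jang's application of the theorem to Picard schemes.

\medskip
\noindent\textbf{Acknowledgments.}
The embedding $F_C^*E\hookrightarrow E$ and the use of the Leray sequence are due to Jang. The passage from this embedding to (b) is a one-step form of the slope comparisons in \cite{J,R,Ch}, and no originality is claimed for it. Lifting the injectivity of Frobenius from a divisor is a familiar device in the theory of $F$-singularities \cite{Fe}. Over $\mathbb{P}^1$, Frobenius-nilpotent classes are excluded by restriction to ordinary fibers in \cite[Theorem 6.3]{CU}. The simplification offered here is to apply such an injectivity statement to $X$ and $X^{p^n}$ symmetrically.

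\section{Definitions and the Proof of Theorem 1}

Let $k$ be a field of characteristic $p>0$, and let $C$ be a smooth proper geometrically connected curve over $k$.

\begin{defn}
A semi-stable fibration is a proper flat morphism $\pi:X\to C$ whose geometric fibers are connected reduced nodal curves, in which every smooth rational component meets the rest of the fiber in at least two points.
\end{defn}

In \cite{J}, $X$ and the generic fiber are also assumed to be smooth. We do not need these assumptions in this section.

\begin{defn}
A connected reduced proper curve $Z$ over an algebraically closed field is ordinary if Frobenius is bijective on $H^1(\cO_Z)$. A semi-stable fibration is generically ordinary if its geometric fiber over some closed point is ordinary.
\end{defn}

Jang also expresses ordinarity as the vanishing of the cohomology of $B^1=F_{Z*}\cO_Z/\cO_Z$. This is the same condition, because $H^0(B^1)$ and $H^1(B^1)$ are the kernel and cokernel of Frobenius on $H^1(\cO_Z)$.

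The slope of a nonzero vector bundle $V$ on $C$ is $\deg V/\rank V$. Pullback by $F_C$ multiplies slopes by $p$, since $F_C^*\det V=(\det V)^{\otimes p}$. Harder--Narasimhan slopes are taken over $\bar k$. The largest of them is the maximum of the slopes of the nonzero coherent subsheaves.

We use three standard facts about a proper morphism $f:Y\to C$.
\begin{itemize}
\item The sheaves $R^if_*\cO_Y$ are coherent \cite[3.2.1]{EGA}.
\item Their formation commutes with flat base change \cite[III.9.3]{H}. This applies to $F_C$, which is flat because $C$ is a regular curve.
\item Since $H^2(C,f_*\cO_Y)=0$, the Leray spectral sequence gives an exact sequence
\begin{equation}\label{leray}
0\to H^1(C,f_*\cO_Y)\to H^1(Y,\cO_Y)\to H^0(C,R^1f_*\cO_Y)\to 0.
\end{equation}
\end{itemize}

The formation of $X^{p^n}$ commutes with extension of $k$, because absolute Frobenius commutes with every morphism. So the hypotheses and conclusions of Theorem 1 are unchanged on passing to $\bar k$. From now on $k$ is algebraically closed.

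The $n$-th relative Frobenius $\rho$ and the projection $\alpha$ form the diagram
\[
\begin{CD}
X @>{\rho}>> X^{p^n} @>{\alpha}>> X\\
@V{\pi}VV @V{\pi^{p^n}}VV @VV{\pi}V\\
C @= C @>{F_C^n}>> C.
\end{CD}
\]
For local functions $x$ on $X$ and $a$ on $C$, they are given by $\alpha^*x=x\otimes 1$ and $\rho^*(x\otimes a)=ax^{p^n}$. Since $ax^{p^n}\otimes 1=x^{p^n}\otimes a^{p^n}$, both composites are powers of the absolute Frobenius:
\begin{equation}\label{frob}
\alpha\circ\rho=F_X^n,\qquad \rho\circ\alpha=F^n_{X^{p^n}}.
\end{equation}

For any $f:Y\to C$, the $p$-th power map of $\cO_Y$ induces an additive endomorphism $\varphi$ of $R^1f_*\cO_Y$. It satisfies $\varphi(ae)=a^p\varphi(e)$ for $a\in\cO_C$.

\begin{lem}\label{key}
Let $f:Y\to C$ be proper and flat, with connected reduced closed fibers. Suppose that Frobenius is injective on $H^1(\cO_{Y_s})$ for one closed point $s$. Then $f_*\cO_Y=\cO_C$, the sheaf $E=R^1f_*\cO_Y$ is a vector bundle, and $\varphi:E\to E$ is injective.
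\end{lem}

\begin{proof}
Let $t$ be a uniformizer at a closed point $c$. By flatness, the sequence $0\to\cO_Y\xrightarrow{t}\cO_Y\to\cO_{Y_c}\to 0$ is exact over a neighborhood of $c$. We have $H^0(\cO_{Y_c})=k$, and constants lift to $Y$. So the long exact sequence of stalks at $c$ breaks into
\[
0\to (f_*\cO_Y)_c\xrightarrow{t}(f_*\cO_Y)_c\to k\to 0,
\qquad
0\to E_c\xrightarrow{t}E_c\to H^1(\cO_{Y_c}).
\]
Thus both sheaves are torsion free, hence locally free, and $1$ is a basis of $f_*\cO_Y$ by Nakayama's lemma.

Now take $c=s$. A nonzero local section of $E$, viewed in the generic stalk, can be written as $t^me$ with $m\in\mathbb{Z}$ and $e\in E_s\setminus tE_s$. By the second sequence, $e|_{Y_s}\neq 0$. Its image under Frobenius is $\varphi(e)|_{Y_s}$, which is nonzero by hypothesis. Therefore $\varphi(t^me)=t^{pm}\varphi(e)\neq 0$.
\end{proof}

\begin{mainthm}
Let $\pi:X\to C$ be a generically ordinary semi-stable fibration.
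\begin{itemize}
\item[(a)] The numbers $\dim H^0(R^1\pi^{p^n}_*\cO_{X^{p^n}})$ and $\dim H^1(\cO_{X^{p^n}})$ do not depend on $n\geq 0$.
\item[(b)] No Harder--Narasimhan slope of $R^1\pi_*\cO_X$ is positive.
\end{itemize}
\end{mainthm}

\begin{proof}
Put $E=R^1\pi_*\cO_X$ and $E^{(n)}=R^1\pi^{p^n}_*\cO_{X^{p^n}}$. The morphism $F_C^n$ is the identity on the underlying space of $C$ and is bijective on the residue field of each closed point. So the closed fibers of $\pi^{p^n}$ are isomorphic, as schemes, to those of $\pi$, and Lemma \ref{key} applies to both fibrations. By \eqref{frob}, the maps of sheaves
\[
\alpha^*:E\to E^{(n)},\qquad \rho^*:E^{(n)}\to E
\]
compose to $\varphi^n$ in either order. Hence both are injective.

(a) The map $\rho^*$ is $\cO_C$-linear, and $\alpha^*$ is semi-linear for the automorphism $a\mapsto a^{p^n}$ of $k$. Thus $\dim H^0(E^{(n)})=\dim H^0(E)$. By \eqref{leray}, $\dim H^1(\cO_{X^{p^n}})$ is the sum of this number and $\dim H^1(\cO_C)$.

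(b) Let $V\subset E$ be a nonzero subsheaf of maximal slope $\lambda$. Then
\[
F_C^*V\subset F_C^*E\simeq E^{(1)}\overset{\rho^*}{\hookrightarrow}E
\]
is a subsheaf of slope $p\lambda$. So $p\lambda\leq\lambda$, that is, $\lambda\leq 0$.
\end{proof}

\subsection{Fibrations which are not semi-stable}

The proof used only the hypotheses of Lemma \ref{key}. It therefore applies to connected reduced fibers of any dimension and with any singularities.

\begin{prop}
If $f:Y\to C$ satisfies the hypotheses of Lemma \ref{key}, then (a) and (b) hold for $f$, and the dual of $R^1f_*\cO_Y$ is nef.
\end{prop}

\begin{proof}
Only nefness remains to be shown. It means that $g^*R^1f_*\cO_Y$ has no line subbundle of positive degree, for every finite $k$-morphism $g:D\to C$ from a smooth connected curve. Such a $g$ is flat, so this follows from (b) for $Y\times_CD\to D$, which again satisfies the hypotheses of the lemma.
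\end{proof}

\begin{rem}
An injective $p$-linear map need not have an injective linearization. An example is $(a,b)\mapsto(a^p+tb^p,0)$ on $k(C)^2$, where $t$ is not a $p$-th power. In the proof above, the injectivity of $F_C^*E\to E$ comes from applying the lemma to $X^p$ rather than to $X$. The surface $X^p$ is singular whenever $\pi$ has a singular fiber, so it matters that the lemma assumes no regularity of $Y$.
\end{rem}

\section{Smoothness of the Picard scheme}

Jang uses Theorem 1 to disprove an expectation of Parshin, by constructing surfaces of general type with smooth Picard scheme and arbitrarily large $c_1^2/c_2$. The theorem enters through \cite[Lemma 3.1]{J}, which is the following statement for smooth $\pi$. It too follows from \eqref{frob}.

\begin{prop}
Let $\pi:X\to C$ be a generically ordinary semi-stable fibration. If $X$ and $\Pic X$ are smooth, then $\Pic X^{p^n}$ is smooth for all $n$.
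\end{prop}

\begin{proof}
For a projective variety $Z$ over $k$ one has $\dim\Pic Z\leq\dim H^1(\cO_Z)$, with equality exactly when $\Pic Z$ is smooth. If $Z$ is smooth, then $\Pic^0Z$ is proper. For both facts see \cite[\S 9.5]{K}.

Let $X'$ be the base change of $X$ by the automorphism $F_k^n$ of $\Spec k$. Then $A=\Pic^0X'$ is an abelian variety of dimension $\dim H^1(\cO_X)$. The morphism $\alpha$ is a $k$-morphism $X^{p^n}\to X'$ followed by an isomorphism of schemes $X'\to X$, so it induces a homomorphism $A\to\Pic X^{p^n}$. If $L$ is a line bundle on $X$ and $\alpha^*L$ is trivial, then so is $\rho^*\alpha^*L=L^{\otimes p^n}$. Hence the $k$-points of the kernel lie in the finite group $A(k)[p^n]$. By Theorem 1(a),
\[
\dim\Pic X^{p^n}\geq\dim A=\dim H^1(\cO_X)=\dim H^1(\cO_{X^{p^n}}),
\]
and $\Pic X^{p^n}$ is smooth.
\end{proof}

\end{document}
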